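# Multi-peaked inflation models: Sharp bounds on primordial non-Gaussianity and primordial-black-hole suppression with a single field

Claude

*Autonomous unpublished manuscript*

## Abstract

A peak of order $10^{-2}$ in the curvature power spectrum produces primordial black holes (PBHs) and scalar induced gravitational waves (SIGWs). Non-Gaussianity affects mainly the former, and in single-field inflation it is generally expected to enhance them. We determine which non-Gaussianities are possible, for an arbitrary potential, when the peak is built by super-Hubble growth and the inflaton does not turn around. The nonlinear map from the Gaussian perturbation to $\zeta$ obeys two universal differential inequalities. They imply $f_{\rm NL}>-5/4$ and $g_{\rm NL}\ge\frac59(2f_{\rm NL}+1)(f_{\rm NL}-1)$, and they bound the tail of $\zeta$ from below, to all orders, in terms of $f_{\rm NL}$ alone. We find the exact boundary of the allowed region in the $(f_{\rm NL},g_{\rm NL})$ plane, and construct models with any number of peaks in which each peak realizes any chosen interior point. In particular, $f_{\rm NL}$ can be negative at the maximum of the spectrum. In the fixed-threshold compaction formalism, some of these models suppress PBHs exponentially and leave the leading SIGW signal unchanged. Above a small positive value of $f_{\rm NL}$, which we compute, PBHs are enhanced whatever the higher cumulants are.

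## I. INTRODUCTION

Black-hole mergers and the nanohertz background seen by pulsar timing arrays (PTAs) have renewed interest in primordial black holes (PBHs), which are also candidates for dark matter [1]. Their formation needs a curvature spectrum $\Delta_\zeta^2\sim10^{-2}$ on small scales, seven orders of magnitude above its value on cosmic microwave background (CMB) scales. The same perturbations source scalar induced gravitational waves (SIGWs). A SIGW signal as strong as the PTA background tends to overproduce PBHs, and negative non-Gaussianity has been proposed as a remedy [2].

Zhang, Lin and Lu [3] obtained two peaks from a noncanonical kinetic term and corrected the PBH abundance by the third cumulant. They concluded that $|f_{\rm NL}|\gtrsim10^{-2}$ already matters, and that the positive $f_{\rm NL}$ of their models removes the PBHs while sparing the SIGWs. That estimate does not control the higher cumulants, and its sign has to be reversed (Sec. IV). Later work on this class of models found an enhancement [4].

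Whether a single field can suppress PBHs in this way has remained unsettled. Firouzjahi and Riotto argued that $f_{\rm NL}$ is always positive at the peak [5]. Namjoo and Nikbakht isolated sufficient conditions for positivity, and left open both a general theorem and a counterexample [6]. Constant-roll attractors give $-5/4<f_{\rm NL}<0$ on a rising spectrum, but Inui et al. left open whether the associated light tail can survive at the peak [7].

All-order results are known for particular potentials, such as piecewise quadratic ones [8, 9] and steps [10, 11]. General potentials are treated case by case, numerically or through sensitivity equations [12, 13], and they produce very diverse tails [14].

Here we obtain results that hold for every potential, under two conditions stated in Sec. III. The basic one is
$$
f_{\rm NL}=\frac52\int p^2\,dN-\frac54,\qquad p\propto\frac1{a^3\epsilon},\qquad\int p\,dN=1 .
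$$
The function $p$ is the growth rate of $\zeta$ outside the horizon. Thus $f_{\rm NL}$ is negative exactly when the effective duration $1/\!\int p^2dN$ of the growth exceeds two $e$-folds. We also show how such slow growth can be made to act on the dominant modes.

The models are constructed in Sec. II. Section III derives the bounds and shows that they are optimal. Sections IV and V treat PBHs and SIGWs, and Sec. VI summarizes the results and their limits.

## II. INFLATION MODELS

In reduced Planck units, the action of Ref. [3] is
$$
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac{1+G(\phi)}2(\nabla\phi)^2-V(\phi)\right].\tag{1}
$$
It describes a canonical field $\varphi$ with potential $U(\varphi)=V(\phi)$. We let $\varphi$ increase with time, use a dot for $d/dN$ with $N=\ln a$, and write $v=\dot\varphi=\sqrt{2\epsilon}$ and $\eta=\dot\epsilon/\epsilon$. We work at $\epsilon\ll1$, where $H$ is constant, and place no restriction on $\eta$. Then
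$$
\dot v+3v=-U_\varphi/H^2 .\tag{2}
$$
Any positive history $v(N)$ defines a potential through Eq. (2) and $\varphi=\int v\,dN$. If $\eta>-6$, this potential is monotonic, and the model takes the form (1) with a prescribed monotonic $V$ and $1+G=(V_\phi/U_\varphi)^2$. A flat stretch of $U$ is the limit of a high, narrow peak of $G$.

With $y=1/(aH)$ and $z=av$, the linear curvature perturbation obeys
$$
\partial_y(z^2\partial_y\zeta_k)+k^2z^2\zeta_k=0 .\tag{3}
$$
Each peak is made in three stages: acceleration, braking on a plateau, and a shaped exit. Amplification by the gradient term in Eq. (3) is a known mechanism [15, 16]. The purpose of the acceleration is to move the peak to modes that are far outside the horizon before the braking starts.

*Acceleration.* We obtain a solvable stage by Darboux transformations, which were applied to inflationary spectra in Ref. [17]. Suppose $z\propto y^{-\ell}$ as $y\to0$ and $z\propto y^{-1}$ as $y\to\infty$. Let $\chi$ be the positive solution of Eq. (3) with $k^2=-\alpha^2$ and $\chi(0)=0$. Then $\mathcal R=\chi_y/(\alpha\chi)$ is positive and satisfies
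$$
\mathcal R_y=\alpha(1-\mathcal R^2)+2q\mathcal R,\qquad q=-z_y/z .\tag{4}
$$
It tends to $1$ at large $y$ and behaves as $(2\ell+1)/(\alpha y)$ at small $y$. Substitution shows that
$$
\tilde z=\mathcal Rz,\qquad\tilde\zeta_k=\frac{\alpha}{\alpha-ik}\left(\zeta_k-\frac{\partial_y\zeta_k}{\alpha\mathcal R}\right)\tag{5}
$$
again solve Eq. (3). The prefactor preserves the Bunch–Davies form $e^{iky}/(z\sqrt{2k})$. One step therefore raises $\ell$ by one and multiplies the late-time spectrum by $\alpha^2/(k^2+\alpha^2)$.

Start from slow roll, with $v=v_0$ and spectrum $\Delta_0^2=(H/2\pi v_0)^2$. Three steps with $\alpha_1\le\alpha_2\le\alpha_3$ give, as $y\to0$,
$$
v\simeq\frac{105\,v_0}{\alpha_1\alpha_2\alpha_3\,y^3},\qquad\Delta^2_\zeta\to\Delta_0^2\prod_{j=1}^3\frac{\alpha_j^2}{k^2+\alpha_j^2}.\tag{6}
$$

The potential can be kept monotonic. Equation (4) gives
$$
\tilde q=\alpha(\mathcal R-\mathcal R^{-1})-q,\qquad\tilde q_y=\alpha(\mathcal R+\mathcal R^{-1})(q-\tilde q)-q_y .
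$$
If $q>0$ and we choose $2\alpha>\sup(q_y/q)$, then $\tilde q_y>0$ at any zero of $\tilde q$. Since $\tilde q>0$ near $y=0$, it has no zero, and so $\eta>-2$ throughout.

*Braking.* At $y_1=\delta/\alpha_3$, with $\delta\ll1$, the field enters a plateau with speed $v_1$. It remains there for $M$ $e$-folds and slows to $v_2=v_1e^{-3M}$. On the plateau $\delta\varphi=-v\zeta$ is a massless field. Its frozen value follows from its Wronskian with the decaying solution $\sin ky-ky\cos ky$:
$$
\delta\varphi_k=v_1\left[j_2(ky)\,\zeta_k+j_1(ky)\,k^{-1}\partial_y\zeta_k\right]_{y=y_1},\tag{7}
$$
where $j_n$ are spherical Bessel functions. For $ky_1\ll1$, Eq. (3) with $z\propto y^{-4}$ gives $\partial_y\zeta_k=k^2y\zeta_k/7$. The bracket is then $\frac4{35}k^2y_1^2\zeta_k$, and Eq. (6) yields
$$
\Delta^2_{\delta\varphi}=\left(\frac H{2\pi}\right)^2\frac{144}{\delta^2}\,\mathcal S(k),\qquad\mathcal S(k)=\frac{\alpha_3^2k^4}{\prod_j(k^2+\alpha_j^2)},\tag{8}
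$$
with relative error $O(\delta^2+k^2y_1^2)$. For $ky_1\gtrsim1$, Eq. (7) gives only $\Delta^2_{\delta\varphi}=O(H^2)$. The peak thus exceeds all later fluctuations by a factor of order $\delta^{-2}$.

*Exit.* Count $n$ $e$-folds from the end of the plateau. Choose any positive, continuous, piecewise smooth $p(n)$ with unit integral, such that $p=p_0e^{3n}$ for $n<0$ and $p\propto e^{-3n}$ for $n>D$. Set
$$
v=v_2\,e^{-3n/2}\sqrt{p_0/p(n)} .\tag{9}
$$
This reproduces the plateau for $n<0$ and gives slow roll for $n>D$. Outside the horizon $\dot\zeta\propto1/(a^3v^2)\propto p$, so the peak modes grow by a further factor $3/p_0$ after $n=0$.

A mode with $ky_1\gtrsim1$ enters the plateau with Bogoliubov coefficients of order one. It then crosses an exit whose shape does not depend on $\delta$, so its final power is $O(H^2/v_2^2)$. Altogether,
$$
\Delta_\zeta^2(k)=A\,\mathcal S(k)+O(A\delta^2)+O(\sqrt A\,\Delta_0),\qquad A=\left(\frac{18H}{\pi p_0v_2\delta}\right)^2,\tag{10}
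$$
where the last error term comes from the constant mode in Eq. (6). For small $\delta$, the global maximum lies at the peak of $\mathcal S$, **whatever the exit profile $p$ is**.

The amplitude is set by the length of the plateau, $e^{3M}\propto\sqrt A/(\delta^2\Delta_0)$. Lowering $H$ and $v_0$ together keeps $\epsilon$ small without changing any spectrum. For orientation, take equal $\alpha_j$, $\delta=0.1$, $A=0.1$, $p_0=3/8$, $D=2$ and $\Delta_0^2=2\times10^{-9}$. The formulas above then give $M\simeq4.5$ and about nine $e$-folds for the whole feature, and $\epsilon\lesssim10^{-2}$ for $H\lesssim10^9$ GeV.

Since the feature ends in slow roll, it can be repeated with new parameters. If two features are separated by $\Delta N$ $e$-folds of slow roll, the later one changes the earlier peak only through gradient and decaying terms, which fall as $e^{-2\Delta N}$ and $e^{-3\Delta N}$. The earlier peak acts on the later one as a local rescaling of coordinates. Any number of peaks can therefore be given independent profiles $p$. The CMB tilt is set separately, by taking $\eta=1-n_s$ well before the first feature.

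## III. PRIMORDIAL NON-GAUSSIANITY

Now let $U$ be any potential with piecewise continuous slope. We assume two conditions.

1. The background has $\epsilon\ll1$ and $v>0$.
2. There is a time $N_{\rm in}$ at which the peak modes are well outside the horizon and still linear, and at which $\zeta$ and $\dot\zeta$ are negligible compared with the final $\zeta$.

The second condition says that the peak is built by super-Hubble growth. It allows us to use the $\delta N$ formalism [18, 19] from $N_{\rm in}$ onward.

The models of Sec. II satisfy both conditions for small $\delta$ and $\Delta_0$, with $N_{\rm in}$ in the middle of the plateau. Up to that time $|\zeta|\lesssim\Delta_0+\sqrt A\,e^{-3M/2}$. The linear source in Eq. (7) is suppressed by two gradients, but so are its nonlinear corrections, because a uniform shift of $\zeta$ is an exact symmetry. Their relative size is $O(\Delta_0)$.

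### A. Exact identities

On the slice $\varphi=\varphi_{\rm in}$, label each patch by the deficit $s$ of its kinetic energy $E=v^2/2$ relative to the background. At linear order $s=v^2\dot\zeta$, so $s$ is Gaussian. Each patch obeys
$$
\frac{dE}{d\varphi}=-3v-\frac{U_\varphi}{H^2},\qquad n(\varphi,s)=\int_{\varphi_{\rm in}}^{\varphi}\frac{d\varphi'}v ,\tag{11}
$$
where $n$ now counts $e$-folds from that slice. Let $\mathcal N(s)$ be the value of $n$ on a final slice where $\zeta$ has frozen. Then
$$
\zeta=\mathcal N(s)-\mathcal N(0)\equiv F(\zeta_G),\qquad\zeta_G=\mathcal N'(0)\,s ,\tag{12}
$$
with $f_{\rm NL}=\frac56F''(0)$ and $g_{\rm NL}=\frac{25}{54}F'''(0)$. These parameters describe correlators whose momenta all lie in the peak. A patch with too large a deficit may stop behind a barrier. We assign it $\zeta=\infty$ and count it as a PBH, following Ref. [8].

Differentiating Eq. (11) in $s$ at fixed $\varphi$ removes the potential and gives $\partial_sE=-e^{-3n}$, the familiar decaying mode [18]. Define
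$$
w=\frac{e^{-3n}}{v^2},\qquad J(\varphi)=\int_{\varphi_{\rm in}}^\varphi w\,dn,\qquad I_j=\int w^j\,dn ,
$$
where $dn=d\varphi/v$ and $I_j$ extends to the final slice. Then
$$
\partial_s(1/v)=w/v,\qquad\partial_sn=J,\qquad\partial_sw=w\,(2w-3J).\tag{13}
$$
Using $\int Jw\,dn=I_1^2/2$, we obtain
$$
\mathcal N'=I_1,\qquad\partial_sI_1=3I_2-\tfrac32I_1^2,\qquad\partial_sI_2=5I_3-6\int Jw^2\,dn .\tag{14}
$$

Normalize by setting $p=w/I_1$ and $u=J/I_1$, so that $du=p\,dn$ and $0\le u\le1$. On the background, $u$ is the fraction of the growth already completed, and in our models $p$ is the profile in Eq. (9). With
$$
m=\int p^2\,dn=\int_0^1p\,du ,
$$
Eq. (14) becomes
$$
\frac{F''}{F'^2}=3m-\frac32,\tag{15}
$$
$$
\frac{F'''}{F'^3}=15\int_0^1\left(p-\frac35u\right)^2du-9m+\frac{27}{10}.\tag{16}
$$
These identities hold at **every** value of $\zeta_G$, with $p$ evaluated along the corresponding patch. At $\zeta_G=0$, Eq. (15) is the formula quoted in Sec. I. Table I shows that they reproduce known results.

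| Exit | $p(u)$ | $f_{\rm NL}$ | $g_{\rm NL}$ |
|---|---|---|---|
| Abrupt end of the plateau | $3u$ | $5/2$ | $25/3$ |
| Plateau joined to constant $v$ | $3\min(u,1-u)$ | $5/8$ | $25/24$ |
| $U_{\varphi\varphi}=(\frac94-\nu^2)H^2$ | $2\nu u(1-u)$ | $\frac56(\nu-\frac32)$ | $\frac43f_{\rm NL}^2$ |
| Two $e$-folds at $\eta=-3$ | $\min(3u,\frac38,3-3u)$ | $-55/128$ | $125/768$ |

TABLE I. Values from Eqs. (15) and (16). The first three rows agree with the known $\delta N$ maps [9, 11, 20]. The last row is the model of Eq. (23).

### B. Bounds for an arbitrary potential

Since $m>0$, Eq. (15) says that $e^{3F/2}$ is strictly convex. Hence
$$
f_{\rm NL}>-\frac54,\qquad\zeta\ge\frac23\ln\left(1+\frac32\zeta_G\right)\quad\text{for }\zeta_G>-\frac23 .\tag{17}
$$
The limiting constant-roll map of Ref. [7] is thus a lower bound for all potentials.

Next we minimize Eq. (16) at fixed $m$. The Cauchy–Schwarz inequality gives
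$$
\int_0^1\left(p-\tfrac35u\right)^2du\ge\left(m-\tfrac3{10}\right)^2,\tag{18}
$$
with equality for $p=\frac35u+m-\frac3{10}$. This function is nonnegative when $m\ge3/10$.

For $m<3/10$, put $\xi=\sqrt{10m/3}$ and $p_*=\frac35\max(u-1+\xi,0)$, whose integral is $m$. Any other $p\ge0$ with the same integral satisfies
$$
\int_0^1\left[(p-\tfrac35u)^2-(p_*-\tfrac35u)^2\right]du=\int_0^1(p-p_*)^2du+\frac65\int_0^{1-\xi}(1-\xi-u)\,p\,du\ge0 .
$$
The minimum of the integral in Eq. (16) is therefore $\frac3{25}(1-\xi)^2(1+2\xi)$. Inserting $m=\frac12+\frac25f_{\rm NL}$, we find
$$
g_{\rm NL}\ge
\begin{cases}
\dfrac59\,(2f_{\rm NL}+1)(f_{\rm NL}-1), & f_{\rm NL}\ge-\dfrac12,\\[2mm]
\dfrac5{12}\,(1-\xi)(5+5\xi-4\xi^2), & -\dfrac54<f_{\rm NL}<-\dfrac12,
\end{cases}\tag{19}
$$
where $\xi^2=(5+4f_{\rm NL})/3$. The first line remains a valid, weaker bound for $f_{\rm NL}<-1/2$. In particular, $g_{\rm NL}\ge-5/8$. The widely used quadratic ansatz, which has $g_{\rm NL}=0$, is excluded outside $-1/2\le f_{\rm NL}\le1$.

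Information about the potential gives more. If $U$ is monotonic, Eq. (2) gives $dp/du=-3-\eta\le3$. The initial value of $p$ is negligible by condition 2, so $p\le3u$ and $f_{\rm NL}\le5/2$.

If instead $U_{\varphi\varphi}\le(\frac94-\nu^2)H^2$ beyond $\varphi_{\rm in}$, for some $\nu>0$, then
$$
F''/F'^2\ge\nu-\tfrac32 .\tag{20}
$$
To prove this, let $b=p^{-1/2}\propto e^{3n/2}v$. By Eq. (2), $\ddot b=(\frac94-U_{\varphi\varphi}/H^2)\,b$. Since $\dot u=b^{-2}$, the functions $bu$ and $b(1-u)$ solve the same equation, and they vanish at the initial and final times respectively. Their logarithmic derivatives obey $\dot L\ge\nu^2-L^2$, so the first is at least $\nu$ and the second at most $-\nu$. Their difference is $p/[u(1-u)]$. Hence $p\ge2\nu u(1-u)$ and $m\ge\nu/3$, which is Eq. (20).

Taking $\nu=3/2$, a concave potential has a convex $F$. This is a positivity theorem to all orders, with no assumption on the sharpness of the transition. A negative $f_{\rm NL}$ requires a convex stretch of the potential.

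### C. The tail in terms of $f_{\rm NL}$

Because Eq. (18) holds in every patch, it limits how fast the non-Gaussianity can decrease along the tail. From Eqs. (15), (16) and (18),
$$
\frac{dm}{d\zeta}=\frac13\left[\frac{F'''}{F'^3}-2\left(\frac{F''}{F'^2}\right)^2\right]\ge-m^2-\omega^2,\qquad\omega^2=\frac3{20}.
$$
The function $\psi=(e^{3\zeta/2}F')^{1/3}$ has $d\ln\psi/d\zeta=m$, so $\psi_{\zeta\zeta}+\omega^2\psi\ge0$. The Green function $\sin\omega(\zeta-\zeta')/\omega$ is nonnegative over half a period. For $0\le\zeta\le\pi/(2\omega)\simeq4.06$, it follows that
$$
F'\ge e^{-3\zeta/2}\psi_0^3,\qquad\psi_0(\zeta)=\cos\omega\zeta+\left(\frac12+\frac25f_{\rm NL}\right)\frac{\sin\omega\zeta}\omega>0 .\tag{21}
$$
Integrating $d\zeta_G=d\zeta/F'$ gives, for $\zeta_c$ in the same range,
$$
{\rm Prob}(\zeta>\zeta_c)\ge\frac12\,{\rm erfc}\left[\frac1{\sqrt2\,\sigma}\int_0^{\zeta_c}\frac{e^{3\zeta/2}}{\psi_0^3}\,d\zeta\right],\qquad\sigma^2=\langle\zeta_G^2\rangle .\tag{22}
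$$
The tree-level bispectrum thus bounds the nonperturbative tail over the whole range relevant to PBHs, without truncating any expansion.

### D. Optimality

In Eq. (9) we may choose any positive, piecewise linear $p(u)$ that equals $3u$ near $u=0$ and $3(1-u)$ near $u=1$, and recover time from $dn=du/p$. At fixed $m$, these profiles form a convex set that is dense among the nonnegative functions in $L^2(0,1)$ with integral $m$. The right side of Eq. (16) is continuous in $L^2$, and narrow spikes make it arbitrarily large.

Therefore every pair with $f_{\rm NL}>-5/4$ that satisfies Eq. (19) strictly is realized at the maximum of the spectrum (10), with errors that vanish with $\delta$ and $\Delta_0$. Neither bound can be improved. Under the restriction $dp/du\le3$, $m$ still takes every value in $(0,3/2)$. Monotonic potentials therefore cover $-5/4<f_{\rm NL}<5/2$.

The simplest example keeps $p$ constant for $0<n<D$, so that $\eta$ runs through $0,\,6,\,-6,\,-3,\,0$. Then $p_0=3/(3D+2)$ and $m=p_0^2(D+\frac13)$, giving
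$$
f_{\rm NL}=\frac{15\,(3D+1)}{2\,(3D+2)^2}-\frac54 .\tag{23}
$$
This is negative for $D>(1+\sqrt3)/3\simeq0.91$. The argument of Ref. [5] concerns peak modes that leave the horizon during a non-attractor stage with a sufficiently sharp end. Our models have neither property, and they show that its conclusion does not extend to all single-field models.

A second example gives $F$ in closed form. Take $p\propto{\rm sech}^2[\nu(n-D/2)]$ for $0<n<D$, with $\lambda=\frac32-\nu\in(0,\frac32)$. The potential there is a convex parabola. Measured from its minimum, every patch follows
$$
\varphi=-Be^{-\lambda n}-Ce^{-(3-\lambda)n},
$$
with $n$ counted from its entry, and the background has $B/C=O(e^{-\nu D})$.

The sum $B+C$ is the same in all patches, so $B$ is affine in the entry speed. Changing $B$ by a finite factor changes that speed only by a fraction $O(e^{-\nu D})$. To this accuracy, $B$ is affine in $s$ and the time spent on the plateau is unchanged. At the exit the $C$ term is smaller than the $B$ term by $O(e^{-\nu D})$. Hence all patches leave with the same speed, after a time $\lambda^{-1}\ln B+{\rm const}$. We obtain
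$$
F=\frac1\lambda\ln(1+\lambda\zeta_G)+O(e^{-\nu D}),\qquad f_{\rm NL}\to-\frac56\lambda .\tag{24}
$$
The estimate holds for $F'$ as well, uniformly on compact subsets of $\zeta_G>-1/\lambda$. This is the light-tailed (Gumbel) map of Ref. [7], now realized at the peak.

## IV. PBHs

With $\zeta=\delta N$, the linear density contrast in the radiation era is $-\frac49(aH)^{-2}\nabla^2\zeta$. Reference [3] uses this convention for the bispectrum, as its consistency relation shows, but takes the opposite sign for the density contrast. This reverses its third cumulant and explains why it associates suppression with positive $f_{\rm NL}$.

We use the nonperturbative threshold prescription of Refs. [21, 22]. The compaction function is $\mathcal C=\frac23[1-(1+r\partial_r\zeta)^2]$. For a fixed threshold $\mathcal C_c$, a region collapses when $-r\partial_r\zeta>\theta\equiv1-\sqrt{1-3\mathcal C_c/2}$, where we include type II configurations. With $X=-r\partial_r\zeta_G$ and $Y=\zeta_G(r)$,
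$$
\beta=\sup_r{\rm Prob}\left[XF'(Y)>\theta\right].\tag{25}
$$
The Gaussian value $\beta^G$ corresponds to $F'=1$. We work to exponential accuracy, letting $\sigma\to0$ at fixed spectral shape, so mass weights and other prefactors drop out.

The variables $X$ and $Y$ are jointly Gaussian, with
$$
\{\sigma_X^2,\ \sigma_{XY},\ \sigma_Y^2\}=\int\frac{dk}k\,\Delta_\zeta^2\,W^2(x)\,\{x^2j_1^2,\ xj_0j_1,\ j_0^2\},\qquad x=kr .\tag{26}
$$
Here $W$ is any window that decreases from 1 to 0, such as the Gaussian used in Ref. [3]. Since $d(x^4j_1^2)/dx=2x^4j_0j_1$, an integration by parts gives
$$
\sigma_{XY}=-\frac12\int_0^\infty x^4j_1^2\,\frac d{dx}\left(\frac{\Delta_\zeta^2W^2}{x^4}\right)dx .\tag{27}
$$
Thus $\sigma_{XY}>0$ at every radius whenever the spectrum grows no faster than $k^4$. This holds for $\mathcal S(k)$.

Let $r_m$ maximize $\sigma_X$, and call the maximum $\Sigma_0$. Then $\ln\beta^G\simeq-\theta^2/(2\Sigma_0^2)$. The dominant Gaussian configuration is $(X,Y)=(\theta,Y_m)$, where $Y_m=\theta\,\sigma_{XY}(r_m)/\Sigma_0^2$.

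*Enhancement.* Suppose $0<Y_m\le0.6$, and put $\zeta_m=-\frac23\ln(1-\frac32Y_m)$. For every potential satisfying conditions 1 and 2, the abundance is enhanced if
$$
f_{\rm NL}>f_c\equiv\frac{5\omega}2\,\frac{e^{\zeta_m/2}-\cos\omega\zeta_m}{\sin\omega\zeta_m}-\frac54=\frac{Y_m}2+O(Y_m^2).\tag{28}
$$

To prove this, assume that $F'(Y_m)\le1$. Equation (15) gives $(1/F')'<3/2$, so $1/F'(t)\ge1-\frac32(Y_m-t)$ for $0\le t\le Y_m$. Integration gives $0<F(Y_m)\le\zeta_m$. The function $\psi_0-e^{\zeta/2}$ is concave, vanishes at zero, and is positive at $\zeta_m$ by Eq. (28). It is therefore positive at $F(Y_m)$, and Eq. (21) gives $F'(Y_m)>1$, a contradiction.

Hence either $F'(Y_m)>1$ or the patch is trapped. In both cases the collapse region contains an open set of configurations with smaller Gaussian exponent than $(\theta,Y_m)$. It follows that $\ln(\beta/\beta^G)\ge c/\sigma^2$ for some $c>0$.

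For $Y_m=0.1$, $0.2$ and $0.3$, Eq. (28) gives $f_c\simeq0.055$, $0.12$ and $0.21$. Its leading coefficient is optimal. Indeed, $F'(Y)=1+\frac65f_{\rm NL}Y+\frac12F'''(0)Y^2+\dots$, and by Sec. III D, $F'''(0)$ can approach $-6/5$ at small $f_{\rm NL}$.

*Suppression.* Take the model (24). For the logarithmic map the collapse condition is linear, $X-\lambda\theta Y>\theta$. Define
$$
\Sigma_\lambda^2=\sup_r\left(\sigma_X^2-2\lambda\theta\,\sigma_{XY}+\lambda^2\theta^2\sigma_Y^2\right).
$$
The variance $\sigma_X^2$ vanishes as $r\to0$ and $r\to\infty$, so its maximizers form a compact set. Near this set, $\sigma_{XY}$ has a positive lower bound by Eq. (27). Away from it, $\sigma_X^2$ stays a finite amount below $\Sigma_0^2$. All three covariances are bounded, so $\Sigma_\lambda<\Sigma_0$ for all sufficiently small $\lambda>0$.

Fix $Y_1>\theta\sigma/\Sigma_0$, and take such a $\lambda$ with $\lambda Y_1<1$. On $|Y|\le Y_1$, Eq. (24) gives $1/F'\ge1+\lambda Y-\varepsilon$ with $\varepsilon=O(e^{-\nu D})$. Count every configuration outside this interval as collapsed, which includes all trapped patches. Since $\sigma_Y\le\sigma$,
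$$
\beta\le\exp\left[-\frac{\theta^2(1-\varepsilon)^2}{2\Sigma_\lambda^2}\right]+2\exp\left[-\frac{Y_1^2}{2\sigma^2}\right].\tag{29}
$$
For sufficiently large $D$, both exponents exceed $\theta^2/(2\Sigma_0^2)$ in magnitude. Hence $\ln(\beta/\beta^G)\le-c/\sigma^2$ with $c>0$. The bound covers all radii, so the PBHs are not merely moved to another mass.

For a unique maximizer $r_m$, large $D$, and to first order in $\lambda$,
$$
\ln\frac\beta{\beta^G}\simeq\frac{12}5f_{\rm NL}\,Y_m\,|\ln\beta^G| .\tag{30}
$$
Since the peaks of Sec. II have independent profiles, a double-peaked model can suppress PBHs at one peak and enhance them at the other.

## V. SIGWs

At leading order the induced tensor mode is quadratic in $\zeta$, so $\Omega_{\rm GW}$ is linear in the four-point function of $\zeta$ [23]. Expand Eq. (12) and apply Wick's theorem. Terms with an odd number of Gaussian fields vanish, and the first corrections to the Gaussian four-point function are of order $f_{\rm NL}^2\sigma^6$ and $g_{\rm NL}\sigma^6$. Around each peak this gives the standard result [24, 25]
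$$
\Omega_{\rm GW}=\Omega_{\rm GW}^G\left[1+O(f_{\rm NL}^2\sigma^2)+O(g_{\rm NL}\sigma^2)\right],\qquad\Omega_{\rm GW}^G\propto A^2 .\tag{31}
$$
In our models the shape $\mathcal S(k)$ does not depend on the exit. At fixed $A$, changing $p$ therefore changes $\Omega_{\rm GW}$ by a relative amount $O(\sigma^2)$, while it changes $\ln\beta$ by $O(\sigma^{-2})$.

Equivalently, at fixed PBH abundance, the model (24) with small $\lambda$ and large $D$ has a stronger signal than a Gaussian field with the same spectral shape, by the factor
$$
(\Sigma_0/\Sigma_\lambda)^4=1-\tfrac{24}5f_{\rm NL}Y_m+O(f_{\rm NL}^2)>1 .\tag{32}
$$

The bounds of Sec. III limit the values available to fits of PTA data. No potential obeying conditions 1 and 2 gives $f_{\rm NL}\le-5/4$, so benchmarks such as $f_{\rm NL}=-2$ require a different mechanism. For $-5/4<f_{\rm NL}<-1/2$, a positive cubic term satisfying Eq. (19) must be included.

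## VI. CONCLUSION

When a single field builds a peak by super-Hubble growth, its local non-Gaussianity is fixed by the growth profile $p\propto1/(a^3\epsilon)$. The allowed region is $f_{\rm NL}>-5/4$ together with Eq. (19), and every interior point can be realized at each peak of a multi-peaked spectrum. The same identities give the all-order tail bound (22). They also replace the third-cumulant estimate of Ref. [3] by the criterion (28), which no higher cumulant can overturn.

The scenario proposed in Ref. [3], with fewer PBHs and an intact SIGW signal, can therefore be realized within the action (1). Our realization has a negative $f_{\rm NL}$, produced by a convex stretch of the potential after the peak modes have left the horizon.

These results have four limits.

- The bounds do not cover an inflaton that reverses direction, or peak modes that are still crossing the horizon when most of the growth occurs. We have not verified condition 2 for the two numerical examples of Ref. [3].
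- The construction is asymptotic in $\delta$ and $\Delta_0$. It omits loop corrections from modes that exit later, whose power is smaller by $O(\delta^2)$.
- The PBH results hold to exponential accuracy at a fixed compaction threshold. A precise abundance needs the dependence of the threshold on the profile, which has been studied numerically for logarithmic maps [26].
- The potentials are designed for this purpose, and we have not derived them from a microscopic theory.
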